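# Sharp logarithmic Sobolev and Sobolev inequalities for Dunkl operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every root system and every nonnegative multiplicity function, we prove the Gaussian logarithmic Sobolev inequality for Dunkl operators with the optimal constant 2. It follows that the Dunkl Ornstein–Uhlenbeck semigroup is hypercontractive exactly from Nelson's time on. For the measures $e^{-|x|^p}d\mu_k$, $p\ge2$, we obtain an explicit log-Sobolev constant, optimal up to a factor smaller than $e$. We also find the best constants and all extremals in the Euclidean log-Sobolev, Sobolev and Del Pino–Dolbeault inequalities for the Dunkl gradient.

## 1. Introduction

### Setting

Let $R\subset\mathbb R^N$ be a root system with $|\alpha|^2=2$, positive subsystem $R_+$, reflections $\sigma_\alpha$ and reflection group $G$. Let $k\ge0$ be a $G$-invariant multiplicity function. Roots with $k_\alpha=0$ play no role and we discard them, so $R$ may be empty. All functions are real valued. Put
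$$d\mu=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k_\alpha}dx,\qquad d=N+2\sum_{\alpha\in R_+}k_\alpha,\qquad A=\int e^{-|x|^2}d\mu,\qquad V=R^\perp .$$
The measure $\mu$ is homogeneous of degree $d$, and is invariant under $G$ and under translations by $V$. Let $\gamma$ and $\nu_p$ be the probability measures proportional to $e^{-|x|^2/2}\mu$ and $e^{-|x|^p}\mu$.

The Dunkl gradient is
$$\nabla_kf=\nabla f+\sum_{\alpha\in R_+}k_\alpha\,\alpha\,\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle},$$
and $\Delta_k=\nabla_k\cdot\nabla_k$. We also use the longer vector $Df=(D_jf)_j$, indexed by $j\in\{1,\dots,N\}\sqcup R_+$:
$$D_if=\partial_if,\qquad D_\alpha f=\sqrt{k_\alpha}\,\frac{f-f\circ\sigma_\alpha}{\langle\alpha,x\rangle}.$$
Then $|Df|^2$ is the carré du champ of $\Delta_k$. For each measure $\nu$ above, $H^1(\nu)$ is the completion of $C_c^\infty(\mathbb R^N)$ for the norm $(\int (f^2+|Df|^2)\,d\nu)^{1/2}$. We write
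$$\operatorname{Ent}_\nu(f^2)=\int f^2\log\frac{f^2}{\int f^2d\nu}\,d\nu .$$

### Previous results

The main theorem of Velicu [V1, Theorem 7.1 in the arXiv version] states that, for $p\ge2$,
$$\operatorname{Ent}_{\nu_p}(f^2)\le C\int|\nabla_kf|^2d\nu_p, \tag{1.1}$$
with an unspecified constant $C=C(N,R,k,p)$. Theorem 3.1 of that paper is a log-Sobolev inequality for $\mu$, also with an unspecified constant. A Poincaré and a log-Sobolev inequality for the Dunkl Ornstein–Uhlenbeck semigroup are also announced in the preprint [OU]. Its full text was not available to me for comparison, and nothing below uses it.

The Dunkl–Sobolev inequality is due to Amri and Sifi [AS]. Adhikari, Anoop and Parui [AAP] proved that an extremal exists. Velicu [V2] found the best constant for the ordinary gradient on one Weyl chamber and deduced estimates for the Dunkl constant. Summing the chamber inequality over all chambers gives (1.5) below with a loss of $|G|^{2/d}$.

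Sharp log-Sobolev inequalities are known for the ordinary gradient on a weighted convex cone, such as one Weyl chamber. See Chafaï–Lehec [CL], Feo–Takahashi [FT], Balogh–Don–Kristály [BDK] and the recent preprint [W]. In our setting these results cover $G$-invariant functions, for which all difference terms vanish.

For $k=0$, Theorems 1, 3 and 4 below are classical results of Nelson, Gross [G], Carlen [Car], Aubin, Talenti and Del Pino–Dolbeault [DD]; see [BGL].

### New results

All statements hold for every $R$ and every $k\ge 0$, with no symmetry assumption on the function.

**Theorem 1.** For all $f\in H^1(\gamma)$,
$$\operatorname{Ent}_\gamma(f^2)\le2\int|Df|^2d\gamma=2\int|\nabla_kf|^2d\gamma-\sum_{\alpha\in R_+}k_\alpha\int(f-f\circ\sigma_\alpha)^2d\gamma. \tag{1.2}$$
Equality holds if and only if $f=Ce^{\langle z,x\rangle}$ with $z\in V$. The constant 2 is optimal, even in the weaker inequality $\operatorname{Ent}_\gamma(f^2)\le2\int|\nabla_kf|^2d\gamma$.

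Moreover, let $P_t=e^{tL}$ with $L=\Delta_k-x\cdot\nabla$, and let $1<q_1<q_2<\infty$. Then $P_t$ is a contraction from $L^{q_1}(\gamma)$ to $L^{q_2}(\gamma)$ if and only if $q_2-1\le e^{2t}(q_1-1)$.

**Theorem 2.** Let $p\ge2$ and
$$K=K(d,p)=\left(\frac{\Gamma(1+d/p)}{\Gamma(1+d/2)}\right)^{2/d}.$$
For all $f\in H^1(\nu_p)$,
$$\operatorname{Ent}_{\nu_p}(f^2)\le K\int|Df|^2d\nu_p\le K\int|\nabla_kf|^2d\nu_p. \tag{1.3}$$
One always has $K\le4/\pi$. The best constant in the first inequality lies in $[e^{2/p-1}K,\,K]$. For fixed $p$, the best constant in (1.1) is comparable to $d^{2/p-1}$, uniformly in $N$, $R$ and $k$.

In the next two theorems, norms are taken in $L^q(\mu)$.

**Theorem 3.** If $u\in H^1(\mu)$, $\|u\|_2=1$ and $u^2\log u^2\in L^1(\mu)$, then
$$\int u^2\log u^2\,d\mu\le\frac d2\log\left(\frac{2\,\|\nabla_ku\|_2^2}{d\,e\,A^{2/d}}\right).$$
Equality holds if and only if $u=Ce^{-\lambda|x-z|^2}$ with $\lambda>0$ and $z\in V$.

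**Theorem 4.** Let $\beta\ge d$ and $\beta>2$. Put
$$q=\frac{2\beta}{\beta-2},\qquad \ell=\frac q2+1,\qquad a=\frac d2,\qquad m=\beta-d,\qquad b=a+m .$$
Let $u$ belong to the completion of $C_c^\infty$ for the norm $\|\nabla_ku\|_2+\|u\|_q+m\|u\|_\ell$. Then
$$\|\nabla_ku\|_2^{d}\,\|u\|_\ell^{\ell m}\ \ge\ \frac{a^a(\beta-2)^d(\beta-1)^m\,A\,\Gamma(b)}{(b-1)^b\,\Gamma(\beta)}\ \|u\|_q^{q(b-1)}. \tag{1.4}$$
Terms involving $\|u\|_\ell$ are omitted when $m=0$. Equality holds if and only if $u=C(1+\lambda|x-z|^2)^{-(\beta-2)/2}$ with $\lambda>0$ and $z\in V$.

In particular, for $d>2$ the sharp Dunkl–Sobolev inequality is
$$\|\nabla_ku\|_2^2\ \ge\ d(d-2)\left(\frac{A\,\Gamma(d/2)}{\Gamma(d)}\right)^{2/d}\|u\|_{2d/(d-2)}^2. \tag{1.5}$$

Thus (1.1) holds with a smaller energy and a universal constant, and at $p=2$ we obtain the exact constant. For $p>2$ we do not determine the exact constant.

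### Method

Theorem 1 is proved by induction on the degree of a polynomial. The operators $D_j$ have no simple commutation relation with $L$, but they lower the degree. This alone gives a substitute for the integrated Bakry–Émery inequality (Lemma 5). The induction was suggested by inductive proofs of noncommutative hypercontractivity, as in Biane [Bi].

Theorem 2 follows by a contraction argument in the style of Caffarelli [Caf]. Theorem 4 is deduced from Theorem 3 by a Laplace transform, reversing the usual direction of implication without loss in the constant. That this should be possible was suggested by Case's comparison of weighted Yamabe constants [Cas].

## 2. Preliminaries

We use the following standard facts [R1, R2, R3].

**(F1)** The Dunkl operators are skew-symmetric with respect to $\mu$. They obey the Leibniz rule when one factor is radial. Also
$$\Delta_k(fh)=f\Delta_kh+h\Delta_kf+2Df\cdot Dh .$$
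For the last identity see also [V2, §3].

**(F2)** Polynomials are dense in $L^2(\gamma)$. With $\omega=e^{-t}$, the kernel of $P_t$ with respect to $\gamma$ is the Mehler kernel
$$(1-\omega^2)^{-d/2}\exp\Big(-\frac{\omega^2(|x|^2+|y|^2)}{2(1-\omega^2)}\Big)E_k\Big(\frac{\omega x}{1-\omega^2},y\Big).$$
The Dunkl kernel $E_k$ is positive and satisfies $|\partial_x^\kappa E_k(x,y)|\le|y|^{|\kappa|}e^{|x||y|}$ for every multi-index $\kappa$. Hence $P_t$ is a symmetric Markov semigroup, and $P_tf\in C^\infty(\mathbb R^N)$ for $f\in L^2(\gamma)$ and $t>0$.

**Energy identities.** By (F1),
$$\int Df\cdot Dh\,d\mu=-\int h\,\Delta_kf\,d\mu=\int\nabla_kf\cdot\nabla_kh\,d\mu. \tag{2.1}$$
Here $f$ is smooth with polynomially bounded derivatives, and $h$ is a Schwartz function or belongs to $C_c^2$.

Let $f\in C_c^\infty$ and $d\nu=e^{-U(|x|)}d\mu$, where $U(r)=cr^p$ with $c\ge0$ and $p\ge2$. Take $h=fe^{-U}$ in (2.1) and use $x\cdot(\nabla_kf-\nabla f)=\sum k_\alpha(f-f\circ\sigma_\alpha)$. This gives
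$$\int|\nabla_kf|^2d\nu=\int|Df|^2d\nu+\frac12\sum_{\alpha\in R_+}k_\alpha\int(f-f\circ\sigma_\alpha)^2\,\frac{U'(|x|)}{|x|}\,d\nu. \tag{2.2}$$
This proves the identity in (1.2) and the second inequality in (1.3). Since also $|\nabla_kf|\le C|Df|$ pointwise, using $\nabla_k$ in place of $D$ defines the same space $H^1(\nu)$.

Elements of $H^1(\nu)$ are functions. For such a function, $D_if$ is the weak derivative inside the open chambers, and $D_\alpha f$ is given almost everywhere by its defining formula. Mollification shows that $H^1(\nu)$ contains the compactly supported Lipschitz functions. Radial cutoffs then show that it contains every locally Lipschitz function of finite norm.

**Chain rule.** Put $\sigma_i=\mathrm{id}$ for $1\le i\le N$. For every index $j$ and all $\phi,f\in C^1$,
$$D_j\phi(f)=D_jf\int_0^1\phi'\big((1-\theta)f+\theta f\circ\sigma_j\big)\,d\theta. \tag{2.3}$$

**Spectral decomposition.** Taking $h=ge^{-|x|^2/2}$ in (2.1) gives
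$$\mathcal E(f,g):=\int Df\cdot Dg\,d\gamma=-\int g\,Lf\,d\gamma \tag{2.4}$$
for smooth $f,g$ with polynomially bounded derivatives.

Let $\mathcal P_n$ be the polynomials of degree at most $n$, and let $H_n=\mathcal P_n\ominus\mathcal P_{n-1}$ in $L^2(\gamma)$. The operator $L$ is symmetric, preserves each $\mathcal P_n$, and satisfies $(L+n)\mathcal P_n\subset\mathcal P_{n-1}$. Therefore $L=-n$ on $H_n$. Writing $f_n$ for the component of $f$ in $H_n$, we have
$$P_tf=\sum_n e^{-nt}f_n,\qquad \mathcal E(f):=\mathcal E(f,f)=\sum_n n\|f_n\|_{L^2(\gamma)}^2. \tag{2.5}$$
The second formula holds on $C_c^\infty$ by (2.4), and hence on $H^1(\gamma)$. In particular, polynomials are dense in $H^1(\gamma)$, and $P_t$ is injective.

## 3. Proof of Theorem 1

In this section $\|\cdot\|$ is the norm of $L^2(\gamma)$ and $\operatorname{Ent}=\operatorname{Ent}_\gamma$.

**Lemma 5.** For every polynomial $g$,
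$$\mathcal E(g)+\sum_j\mathcal E(D_jg)\le\|Lg\|^2 .$$

*Proof.* Let $\Pi_l$ be the orthogonal projection onto $\bigoplus_{n\ge l}H_n$. By (2.5), $\mathcal E(h)=\sum_{l\ge1}\|\Pi_lh\|^2$.

Each $D_j$ maps $\mathcal P_l$ into $\mathcal P_{l-1}$, and $g-\Pi_{l+1}g\in\mathcal P_l$. Hence $\Pi_lD_jg=\Pi_lD_j\Pi_{l+1}g$, and
$$\sum_j\mathcal E(D_jg)\le\sum_{l\ge1}\sum_j\|D_j\Pi_{l+1}g\|^2=\sum_{l\ge1}\mathcal E(\Pi_{l+1}g)=\sum_n(n-1)n\|g_n\|^2 .$$
Now add $\mathcal E(g)=\sum n\|g_n\|^2$. ∎

For $g\in H^1(\gamma)\setminus\{0\}$, define $\bar g_j\ge0$ by
$$\bar g_j^{\,2}=\int_0^1\big((1-\theta)g+\theta g\circ\sigma_j\big)^2d\theta=\frac{g^2+(g\circ\sigma_j)^2}{2}-\frac{(g-g\circ\sigma_j)^2}{6}. \tag{3.1}$$
Define the nonnegative remainder
$$\mathcal R(g)=\sum_j\left(\frac{\|D_jg\|^2\,\|g-g\circ\sigma_j\|^2}{6\|g\|^2}+\Big\|\,|D_jg|-\frac{\|D_jg\|}{\|g\|}\,\bar g_j\Big\|^2\right).$$
It is continuous on $H^1(\gamma)\setminus\{0\}$, because $\bar g_j$ is a Lipschitz function of the pair $(g,g\circ\sigma_j)$. It is needed only for the equality cases.

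**Lemma 6.** For every nonzero polynomial $g$,
$$-\int g\log\frac{g^2}{\|g\|^2}\,Lg\,d\gamma\le2\mathcal E(g)+\sum_j\operatorname{Ent}\big((D_jg)^2\big)-\mathcal R(g).$$

*Proof.* For $0<\varepsilon\le1$ let $\phi_\varepsilon(s)=\int_0^s(2+\log(r^2+\varepsilon))\,dr$. By (2.4), (2.3) and the concavity of the logarithm,
$$-\int\phi_\varepsilon(g)\,Lg\,d\gamma\le2\mathcal E(g)+\sum_j\int(D_jg)^2\log(\bar g_j^{\,2}+\varepsilon)\,d\gamma .$$
As $\varepsilon\downarrow0$ we have $\phi_\varepsilon(s)\to s\log s^2$, with $|\phi_\varepsilon(s)|\le C(1+s^2)$. Use dominated convergence on the left and monotone convergence on the right. Subtracting $\mathcal E(g)\log\|g\|^2$ from both sides then gives
$$-\int g\log\frac{g^2}{\|g\|^2}\,Lg\,d\gamma\le2\mathcal E(g)+\sum_j\int(D_jg)^2\log\frac{\bar g_j^{\,2}}{\|g\|^2}\,d\gamma. \tag{3.2}$$

Fix $j$ with $D_jg\ne0$. Put $X=|D_jg|$ and $Y=\|D_jg\|\,\bar g_j/\|g\|$. Since $\log s\le s-1$,
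$$X^2\log(Y^2/X^2)\le2XY-2X^2=Y^2-X^2-(X-Y)^2 .$$
The integral of the left side is the $j$-th integral in (3.2) minus $\operatorname{Ent}((D_jg)^2)$. By (3.1) and the invariance of $\gamma$ under $\sigma_j$, the integral of the right side is minus the $j$-th term of $\mathcal R(g)$. Summing over $j$ proves the lemma. ∎

**The inequality.** We prove by induction on the degree that every nonzero polynomial $f$ satisfies
$$\operatorname{Ent}(f^2)+2\int_0^\infty\mathcal R(P_tf)\,dt\le2\mathcal E(f). \tag{3.3}$$
For constants all terms vanish.

Let $f$ have degree $n\ge1$, and put $g=P_tf\in\mathcal P_n\setminus\{0\}$. Since $D_jg\in\mathcal P_{n-1}$, the induction hypothesis gives $\operatorname{Ent}((D_jg)^2)\le2\mathcal E(D_jg)$. The function $s\mapsto s^2\log s^2$ is $C^1$, so we may differentiate the entropy in $t$. Lemmas 6 and 5 give
$$\begin{aligned}
-\frac{d}{dt}\operatorname{Ent}(g^2)&=-2\int g\log\frac{g^2}{\|g\|^2}\,Lg\,d\gamma\\
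&\le4\mathcal E(g)+4\sum_j\mathcal E(D_jg)-2\mathcal R(g)\\
&\le4\|Lg\|^2-2\mathcal R(g)=-2\frac d{dt}\mathcal E(g)-2\mathcal R(g).
\end{aligned}$$
As $t\to\infty$, $g$ converges to a constant in the finite-dimensional space $\mathcal P_n$. So both $\operatorname{Ent}(g^2)$ and $\mathcal E(g)$ tend to $0$. Integrating over $t\in(0,\infty)$ proves (3.3).

Now let $f\in H^1(\gamma)\setminus\{0\}$. Approximate it by polynomials, in $H^1(\gamma)$ and almost everywhere. Fatou's lemma applies to both terms on the left of (3.3), because $s\log s\ge-1/e$ and $\mathcal R$ is continuous and nonnegative. Hence (3.3) holds for $f$, and (1.2) follows.

**Equality.** Suppose $f\neq0$ gives equality in (1.2). By (3.3), there is $t>0$ such that $g=P_tf$ satisfies $\mathcal R(g)=0$. The function $g$ is smooth by (F2), and is not identically zero.

The terms $j=\alpha$ of $\mathcal R$ give $g=g\circ\sigma_\alpha$. The terms $j=i$ give $|\partial_ig|=c_i|g|$ on $\mathbb R^N$ for some constants $c_i$. By Gronwall's lemma $g$ has no zeros. Each $\partial_ig/g$ is then continuous with constant modulus, hence constant. Thus $g=Ce^{\langle z,x\rangle}$, and $G$-invariance forces $z\in V$.

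The marginal of $\gamma$ on $V$ is the standard Gaussian. On functions of the $V$-component of $x$, $P_t$ acts as the classical Ornstein–Uhlenbeck semigroup. So $g=P_t(C'e^{\langle e^tz,x\rangle})$ for some $C'$, and injectivity of $P_t$ gives $f=C'e^{\langle e^tz,x\rangle}$.

Conversely, for $f=e^{\langle z,x\rangle}$ with $z\in V$, both sides of (1.2) equal $2|z|^2e^{2|z|^2}$.

**Optimality.** Let $f>0$ be the radial function for which $f^2\gamma$ is the probability measure proportional to $e^{-|x|^2/(2s)}\mu$. Then
$$\operatorname{Ent}(f^2)=\frac d2(s-1-\log s),\qquad\int|\nabla_kf|^2d\gamma=\frac{d(s-1)^2}{4s}.$$
The ratio tends to 2 as $s\to\infty$.

**Hypercontractivity.** Gross's theorem holds for all symmetric Markov semigroups ([G], [DS, §6.1]). It states that if $\operatorname{Ent}(f^2)\le2\mathcal E(f)$ on the form domain, then $\|P_t\|_{q_1\to q_2}\le1$ whenever $q_2-1\le e^{2t}(q_1-1)$. By (2.5), the form domain is $H^1(\gamma)$, so the theorem applies.

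For necessity, use $P_tx_1=e^{-t}x_1$ and
$$\|1+\varepsilon x_1\|_{L^q(\gamma)}=1+\tfrac{q-1}2\varepsilon^2\|x_1\|^2+o(\varepsilon^2).\qquad∎$$

## 4. Proof of Theorem 2

Let $\gamma_\lambda$ be the probability measure $A^{-1}\lambda^{d/2}e^{-\lambda|x|^2}\mu$. Rescaling Theorem 1 gives
$$\operatorname{Ent}_{\gamma_\lambda}(f^2)\le\lambda^{-1}\int|Df|^2d\gamma_\lambda. \tag{4.1}$$
This proves (1.3) for $p=2$, where $K=1$.

**Upper bound.** Let $p>2$ and $\lambda=1/K$. This choice of $\lambda$ means exactly that
$$\int_0^\infty e^{-s^p}s^{d-1}ds=\int_0^\infty e^{-\lambda s^2}s^{d-1}ds. \tag{4.2}$$
Define an increasing diffeomorphism $\rho$ of $(0,\infty)$ by
$$\int_0^{\rho(r)}e^{-s^p}s^{d-1}ds=\int_0^re^{-\lambda s^2}s^{d-1}ds .$$
The difference $e^{-s^p}-e^{-\lambda s^2}$ is first positive and then negative. Together with (4.2), this gives $\rho(r)\le r$. Also $\rho(r)/r\to1$ as $r\to0$. Put
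$$\eta=\frac{r\rho'}{\rho}=\Big(\frac r\rho\Big)^de^{\rho^p-\lambda r^2},$$
so that $\eta(0+)=1$. We claim that $\eta\le1$.

Differentiating gives
$$r\partial_r\log\eta=d(1-\eta)+p\rho^p\eta-2\lambda r^2 .$$
At a critical point of $\eta$ where $\eta>1$, we therefore have $2\lambda r^2<p\rho^p\eta$. At such a point
$$(r\partial_r)^2\log\eta=p^2\rho^p\eta^2-4\lambda r^2>p\rho^p\eta\,(p\eta-2)>0 .$$
So $\eta$ has no local maximum with value greater than 1.

Suppose $\eta(r_0)>1$. Since $\eta(0+)=1$, it follows that $\eta(r)\ge\eta(r_0)$ for all $r\ge r_0$. Then $\rho(r)\ge c\,r^{\eta(r_0)}$ for large $r$, which contradicts $\rho(r)\le r$. This proves the claim, and so $\rho'\le\rho/r\le1$.

The map $S(x)=\rho(|x|)x/|x|$ is therefore 1-Lipschitz. It commutes with $G$ and pushes $\gamma_\lambda$ forward to $\nu_p$. Moreover,
$$D_\alpha(f\circ S)=\frac{\rho(|x|)}{|x|}\,(D_\alpha f)\circ S .$$
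Hence $|D(f\circ S)|\le|Df|\circ S$. Applying (4.1) to $f\circ S$ proves (1.3) for $f\in C_c^\infty$. Fatou's lemma extends it to $H^1(\nu_p)$.

By log-convexity of $\Gamma$, the function $\Gamma(1+s)^{1/s}$ is increasing. Since $d\ge1$,
$$K\le\big(\Gamma(1+d/2)^{2/d}\big)^{2/p-1}\le(4/\pi)^{1-2/p}\le 4/\pi .$$

**Lower bounds.** Let $C$ be any admissible constant in the first inequality of (1.3). Taking $f=1+\varepsilon x_i$ and letting $\varepsilon\to0$ gives $2\int x_i^2d\nu_p\le C\int|Dx_i|^2d\nu_p$. Since $\sum_i|Dx_i|^2=d$, summing over $i$ gives
$$C\ge\frac2d\int|x|^2d\nu_p=:\frac1{\lambda'} .$$
By (4.2), the normalizing constant of $\nu_p$ is $AK^{d/2}$. Under $\nu_p$, the variable $|x|^p$ has the Gamma distribution with shape parameter $d/p$. Therefore
$$0\le\int\log\frac{d\nu_p}{d\gamma_{\lambda'}}\,d\nu_p=-\frac dp+\frac d2-\frac d2\log(K\lambda').$$
This says that $1/\lambda'\ge e^{2/p-1}K$.

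Finally, testing (1.1) with $f=1+\varepsilon|x|^p$ shows that its best constant is at least
$$\frac{2\,\Gamma(1+d/p)}{p^2\,\Gamma(2+(d-2)/p)} .$$
By Stirling's formula, this quantity and $K$ are both comparable to $d^{2/p-1}$ for $d\geq 1$, with constants depending only on $p$. ∎

## 5. Proof of Theorem 3

From now on, norms are taken with respect to $\mu$. Write $Q(u,h)=\int Du\cdot Dh\,d\mu$. By (2.1), $Q(u):=Q(u,u)=\|\nabla_ku\|_2^2$. Put $M=2^{d/2}A$ and
$$F(u)=2Q(u)-\operatorname{Ent}_\mu(u^2)-(d+\log M)\|u\|_2^2 .$$

**The inequality.** For $u\in C_c^\infty$, let $f=M^{1/2}e^{|x|^2/4}u$. Homogeneity of $\mu$ gives $\int u\,x\cdot\nabla u\,d\mu=-\frac d2\|u\|_2^2$. Hence
$$\begin{aligned}
\mathcal E(f)&=Q(u)-\frac d2\|u\|_2^2+\frac14\int|x|^2u^2d\mu,\\
\operatorname{Ent}_\gamma(f^2)&=\operatorname{Ent}_\mu(u^2)+\|u\|_2^2\log M+\frac12\int|x|^2u^2d\mu .
\end{aligned}$$
By radial cutoff and approximation, the first identity extends to all $u\in H^1(\mu)$ with $|x|u\in L^2(\mu)$, and shows that the corresponding $f$ lies in $H^1(\gamma)$. The second identity is a direct substitution. For such $u$, Theorem 1 gives
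$$F(u)=2\mathcal E(f)-\operatorname{Ent}_\gamma(f^2)\ge0. \tag{5.1}$$
Radial cutoffs and dominated convergence then give $F(u)\ge0$ for every $u\in H^1(\mu)$ with $u^2\log u^2\in L^1(\mu)$.

The inequality of Theorem 3 is invariant under $u\mapsto s^{d/2}u(s\,\cdot)$. So we may assume $Q(u)=d/4$, and then it reads exactly $F(u)\ge0$.

**Equality.** Suppose $F(u)=0$ and $\|u\|_2=1$. We first show that $|x|u\in L^2(\mu)$.

Let $\chi$ be bounded, radial and Lipschitz. The function $\varepsilon\mapsto F((1+\varepsilon\chi^2)u)$ has a minimum at $0$, so
$$2Q(u,\chi^2u)=\int\chi^2u^2\,(\log u^2+d+\log M)\,d\mu .$$
Since $\chi$ is radial, $Q(\chi u)=Q(u,\chi^2u)+\int|\nabla\chi|^2u^2d\mu$. Thus $F(\chi u)\ge0$ becomes
$$\operatorname{Ent}_{u^2\mu}(\chi^2)\le2\int|\nabla\chi|^2u^2d\mu .$$
Take $\chi=1+\varepsilon\min(|x|,n)$ and let $\varepsilon\to0$. This shows that $\min(|x|,n)$ has variance at most 1 under $u^2\mu$. By Fatou's lemma,
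$$\iint(|x|-|y|)^2u(x)^2u(y)^2\,d\mu(x)\,d\mu(y)\le2 ,$$
and so $|x|u\in L^2(\mu)$.

Now (5.1) and Theorem 1 give $u=Ce^{\langle z,x\rangle-|x|^2/4}$ with $z\in V$. Conversely, these functions satisfy $F(u)=0$ and $Q(u)=\frac d4\|u\|_2^2$. Undoing the dilation gives the stated extremals. ∎

## 6. Proof of Theorem 4

We need a one-dimensional inequality.

**Lemma 7.** Let $b>1$. Let $J\in C^1(0,1)$ be positive, with $J(y)=O(y)$ as $y\to0$. Then
$$\int_0^1\Big(\frac{e^{J'}}{J}\Big)^{1/b}dy\ge\frac{e\,\Gamma(b)^{1/b}}{b-1}.$$
Equality holds for $J_0=\tau^be^{-\tau}/\Gamma(b)$, where $\tau=\tau(y)$ is defined by $y=\Gamma(b)^{-1}\int_0^\tau s^{b-1}e^{-s}ds$.

*Proof.* We have $\tau'=\tau/J_0$ and $J_0'=b-\tau$. Hence $(e^{J_0'}/J_0)^{1/b}=c/\tau$, where $c=e\,\Gamma(b)^{1/b}$. Using $e^s\ge1+s$ and $\log s\le s-1$,
$$\begin{aligned}
\Big(\frac{e^{J'}}J\Big)^{1/b}&=\frac c\tau\exp\Big(\frac{J'-J_0'-\log(J/J_0)}b\Big)\\
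&\ge\frac c\tau+\frac c{b\tau}\Big(J'-J_0'-\frac{J-J_0}{J_0}\Big)=\frac c\tau+\frac cb\Big(\frac{J-J_0}\tau\Big)' .
\end{aligned}$$
Integrate over $[\varepsilon,1-\varepsilon]$ and let $\varepsilon\to0$.

As $y\to0$, we have $\tau\asymp y^{1/b}$ and $J,J_0=O(y)$, so $(J-J_0)/\tau\to0$. As $y\to1$, we have $\liminf(J-J_0)/\tau\ge0$, because $J>0$ and $J_0/\tau\to0$. Finally, $\int_0^1dy/\tau=1/(b-1)$. ∎

In Theorem 4 we have $a+b=\beta$ and $b\ge\beta/2>1$. Since $d+\ell m=q(b-1)$, inequality (1.4) is homogeneous in $u$. We may therefore normalize $u\ne0$ by $\Gamma(\beta)\|u\|_q^q=1$. For $t>0$ define
$$v=|u|^{-2/(\beta-2)}\in(0,\infty],\qquad u_t=e^{-tv/2}=:\Psi_t(u),\qquad Z(t)=\int u_t^2\,d\mu .$$

The function $\Psi_t$, with $\Psi_t(0)=0$, is smooth and Lipschitz on $\mathbb R$, and $\Psi_t(\xi)\le C_t|\xi|^{q/2}$. If $u^{(n)}\in C_c^\infty$ approximate $u$, then $\Psi_t(u^{(n)})$ is bounded in $H^1(\mu)$, and a subsequence converges to $u_t$ almost everywhere. So $u_t\in H^1(\mu)$.

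Thus $Z$ is a Laplace transform that is finite on $(0,\infty)$. It is smooth, positive and decreasing, and $\int u_t^2\log u_t^2\,d\mu=tZ'(t)$ converges absolutely. By Tonelli's theorem,
$$\int_0^\infty t^{\beta-1}Z\,dt=1,\qquad\int_0^\infty t^{\beta-2}Z\,dt=\Gamma(\beta-1)\|u\|_\ell^\ell. \tag{6.1}$$

**Step 1: the energy.** Let $0<v_1\le v_2\le\infty$, and write $e^{-tv_1/2}-e^{-tv_2/2}=\frac t2\int_{v_1}^{v_2}e^{-ts/2}ds$. The arithmetic–geometric mean inequality gives
$$\begin{aligned}
\int_0^\infty t^{\beta-3}\big(e^{-tv_1/2}-e^{-tv_2/2}\big)^2dt&=\frac{\Gamma(\beta)}4\int_{v_1}^{v_2}\!\!\int_{v_1}^{v_2}\Big(\frac{s+s'}2\Big)^{-\beta}ds\,ds'\\
&\le\frac{\Gamma(\beta)}4\Big(\int_{v_1}^{v_2}s^{-\beta/2}ds\Big)^2 .
\end{aligned}$$
With $B=\Gamma(\beta)/(\beta-2)^2$, this says that for all real $\xi,\xi'$,
$$\int_0^\infty t^{\beta-3}\big(\Psi_t(\xi)-\Psi_t(\xi')\big)^2dt\le B\,(|\xi|-|\xi'|)^2\le B\,(\xi-\xi')^2 .$$
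A direct computation gives $\int_0^\infty t^{\beta-3}\Psi_t'(\xi)^2dt=B$ for $\xi\ne0$, while $\Psi_t'(0)=0$. Apply the first estimate to the difference terms of $Q$ and the second to the gradient term. We obtain
$$\int_0^\infty t^{\beta-3}Q(u_t)\,dt\le B\,Q(u). \tag{6.2}$$
Equality holds in (6.2) if $u$ is positive and $G$-invariant. Equality also requires $u\cdot(u\circ\sigma_\alpha)\ge0$ almost everywhere, for every $\alpha$.

**Step 2: the log-Sobolev inequality.** Theorem 3, applied to $u_t/\sqrt{Z(t)}$, gives
$$Q(u_t)\ge a\,e\,A^{1/a}\,Z^{1-1/a}\exp\Big(\frac{tZ'}{aZ}\Big). \tag{6.3}$$
Change variables to $y=\int_0^ts^{\beta-1}Z(s)\,ds\in(0,1)$, and put $J(y)=t^\beta Z(t)$. Then $J'(y)=\beta+tZ'/Z$. Also $J(y)\le\beta y$, because $Z$ is decreasing. In these variables, (6.2) and (6.3) give
$$B\,Q(u)\ge a\,e^{1-\beta/a}A^{1/a}\,X,\qquad X:=\int_0^1t^{m/a}\Big(\frac{e^{J'}}J\Big)^{1/a}dy. \tag{6.4}$$

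**Step 3: conclusion.** By Lemma 7, Hölder's inequality (not needed if $m=0$) and (6.1),
$$\frac{e^b\,\Gamma(b)}{(b-1)^b}\le\Big(\int_0^1\Big(\frac{e^{J'}}J\Big)^{1/b}dy\Big)^b\le X^a\Big(\int_0^1\frac{dy}t\Big)^m=X^a\big(\Gamma(\beta-1)\|u\|_\ell^\ell\big)^m. \tag{6.5}$$
Raise (6.4) to the power $a$ and use $a+b=\beta$. This gives
$$Q(u)^a\|u\|_\ell^{\ell m}\ge\frac{a^a(\beta-2)^dA\,\Gamma(b)}{(b-1)^b\,\Gamma(\beta)^a\,\Gamma(\beta-1)^m}.$$
Multiplying the right side by $1=(\Gamma(\beta)\|u\|_q^q)^{b-1}$ yields (1.4). The case $\beta=d$ is (1.5).

**Step 4: equality.** Let $u=v^{-(\beta-2)/2}$, where $v=c+\lambda|x-z|^2$ with $c,\lambda>0$ and $z\in V$. Since $2\beta-2>d$, radial cutoffs show that $u$ lies in the stated space. Normalize it as above. Then each step of the proof is an equality:

- (6.2), because $u$ is positive and $G$-invariant;
- (6.3), because $u_t$ is a Gaussian centred in $V$;
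- Lemma 7, because $Z=A(\lambda t)^{-a}e^{-ct}$, so that $\tau=ct$ and $J=J_0$;
- Hölder's inequality in (6.5), because the integrand of $X$ is proportional to $t^{m/a-b/a}=1/t$.

Conversely, suppose $u\ne0$ gives equality in (1.4). Then (6.2) is an equality, and so is (6.3) for almost every $t$. By Theorem 3, $v=c+\lambda|x-z|^2$ with $\lambda>0$ and $z\in V$. Since $v>0$ and $v^{-\beta}\in L^1(\mu)$, we have $c>0$.

It remains to determine the sign of $u$. In each open chamber, $u\in W^{1,2}_{\rm loc}$ and $|u|$ is continuous and positive, so $u$ has constant sign there. Equality in (6.2) shows that the sign is unchanged by each reflection. Since $G$ acts transitively on the chambers, $u$ has constant sign on $\mathbb R^N$. ∎
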